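\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bA}{{\mathfrak A}}
\newcommand{\bB}{{\mathfrak B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\crisp}[1]{({#1})_0^\infty}

\DeclareMathOperator{\fPol}{fPol}
\DeclareMathOperator{\VCSP}{VCSP}
\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\lele}{ll}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\const}{const}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\Cyc}{Cycl}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Dis}{Dis}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
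\newproof{proof}{Proof}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Complexity Dichotomy for Temporal Valued
Constraint Satisfaction Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bodirsky, Bonnet, and Semani\v{s}inov\'a proved that every temporal valued
constraint satisfaction problem is in P or NP-complete, and described the
tractable cases by fractional polymorphisms. We give a short derivation of
their full theorem from the Bodirsky--K\'ara classification of temporal CSPs,
on which their proof also builds. Our argument rests on one lemma: unless the
template expresses a hard relation or constant assignments are always optimal,
every assignment of finite cost can be made optimal by breaking ties. The lemma
follows from a gadget with three variables. It yields the dichotomy through a
single greedy algorithm, with no separate classification of equality VCSPs and
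without the definability theorem of Bodirsky, Greiner, and Rydval.
\end{abstract}

\end{frontmatter}

\section{Introduction}

In a \emph{valued constraint satisfaction problem (VCSP)} one has to decide
whether a given sum of cost functions can be made at most a given threshold.
The cost functions come from a fixed \emph{valued structure}, the template. If
all costs are $0$ or $\infty$, the template is called \emph{crisp} and the
problem is a classical constraint satisfaction problem (CSP).

Over finite domains, every VCSP is in P or NP-complete. This was reduced to the
crisp case in~\cite{KO,KKR}, and the crisp case was settled
in~\cite{Bulatov,Zhuk}. The history is similar for \emph{temporal} templates,
whose domain is $\Q$ and whose costs depend only on the relative order of the
arguments; Minimum Feedback Arc Set is a typical problem of this kind. Here the
crisp case is due to Bodirsky and K\'ara~\cite{BK}. Bodirsky, Bonnet, and
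Semani\v{s}inov\'a~\cite{BBS} extended it to all temporal VCSPs and gave
algebraic conditions for both sides of the dichotomy.

This article gives a shorter proof of their theorem
(Theorem~\ref{thm:main}). We start by applying the theorem of Bodirsky and
K\'ara to the crisp relations that the template expresses. Either one of them
is hard, or constant assignments are optimal, or these relations allow us to
splice the lower part of one tuple with the remaining part of another. In the
last case, a gadget with three variables shows that \emph{every assignment of
finite cost can be made optimal by breaking ties} (Lemma~\ref{lem:refine}). An
optimum is therefore found by breaking as many ties as feasibility allows,
which is a task for a CSP algorithm. This already proves the complexity
dichotomy. The same lemma then yields the fractional polymorphisms.

We use two results without proof, both of which are used in the same way
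in~\cite{BBS}: the crisp classification (Theorem~\ref{thm:BK}) and the standard
gadget reduction between VCSPs (Lemma~\ref{lem:reduce}).

\subsection{Related work}

The only earlier proof that we know of is the one in~\cite{BBS}. It first
classifies the templates that are preserved by all permutations. It then treats
the others with six expressibility lemmas and a second optimisation algorithm.
Besides the crisp classification, it uses several structural results
from~\cite{BK} and a theorem of Bodirsky, Greiner, and
Rydval~\cite[Theorem~5.1]{BGR} on the definability of a relation called
$R^{\mathrm{mix}}$. The latter is the main algebraic result of~\cite{BGR}, and
is proved there by separate analyses of the operations $\min$, $\mi$, and
$\mx$. Our proof of the complexity dichotomy needs no substitute for it. For
the algebraic description, Lemma~\ref{lem:ll} takes its place.

Several ideas come from earlier work. Splicing is the action of the operation
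$\mathrm{pp}$ of~\cite{BK}, where its connection with the other operations is
also found. Lemma~\ref{lem:prec} can be deduced from~\cite[Theorem~20]{BK}; we
give a direct proof. From~\cite{BBS} we take the method of adding crisp
constraints to a cost function and projecting to two coordinates, and the use
of a soft disequality. The algorithms of~\cite{BBS} also exploit that feasible
assignments with the fewest equalities are optimal. There this is deduced from
a fractional polymorphism, whereas we argue in the opposite direction. Our
gadget generalises the usual way to express the relation $\Dis$ from soft
equality and disequality (compare~\cite[Example~4.9]{BSL}).

\subsection{Outline}

Section~\ref{sect:prelims} fixes the terminology, and
Section~\ref{sect:facts} records three routine facts. The complexity dichotomy
is proved in Sections~\ref{sect:tcsp}--\ref{sect:algo}, and the algebraic
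classification in Sections~\ref{sect:ll} and~\ref{sect:class}.

\section{Preliminaries}
\label{sect:prelims}

We follow the notation of~\cite{BBS}. Let $[k]:=\{1,\dots,k\}$. For
$t\in\Q^k$ let
\[
O_t:=\{(p,q)\in[k]^2\mid t_p<t_q\},\qquad
E_t:=\{(p,q)\in[k]^2\mid t_p=t_q\}.
\]
We call $O_t$ the \emph{order type} of $t$, and the classes of $E_t$ the
\emph{levels} of $t$. A tuple is \emph{injective} if its entries are pairwise
distinct. We say that $t$ \emph{refines} $s$ if $O_s\subseteq O_t$. The
restriction of $t$ to $I\subseteq[k]$ is written $t|_I$. Operations act on
tuples componentwise.

\subsection{Valued structures}

A \emph{valued relation} is a function $R\colon\Q^k\to\Q\cup\{\infty\}$. It is
\emph{temporal} if $R(t)$ depends only on $O_t$; equivalently, if $R$ is
invariant under the automorphisms of $(\Q;<)$. Such an $R$ takes finitely many
values, so all minima below exist. The sets of \emph{feasible} and of
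\emph{optimal} tuples are
\[
\Feas(R):=\{t\mid R(t)<\infty\},\qquad
\Opt(R):=\{t\in\Feas(R)\mid R(t)=\min R\}.
\]
A relation $S\subseteq\Q^k$ is identified with the \emph{crisp} valued relation
$S_0^\infty$, which is $0$ on $S$ and $\infty$ elsewhere.

A \emph{temporal valued structure} $\bA$ is a possibly infinite family of
temporal valued relations. A \emph{finite reduct} of $\bA$ is a finite
subfamily. We call $\bA$ \emph{essentially crisp} if each of its valued
relations takes at most one finite value.

\subsection{Valued constraint satisfaction problems}

An \emph{expression} over $\bA$ is a finite sum $\phi(x_1,\dots,x_n)$ of terms
$R(x_{i_1},\dots,x_{i_k})$, where $R$ is a valued relation of $\bA$, crisp
equality, or the empty unary relation. If $\bA$ has finitely many valued
relations, then $\VCSP(\bA)$ is the problem of deciding, given $\phi$ and
$u\in\Q$, whether $\min\phi\le u$. It lies in NP, because every order type
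occurs in $[n]^n$. For crisp $\bA$ and $u=0$ we obtain the problem $\CSP(\bA)$.

\subsection{Expressive power}

Let $\langle\bA\rangle$ be the smallest set that contains the valued relations
of $\bA$ and is closed under forming expressions, \emph{projecting} (minimising
over some of the variables), adding a rational constant, scaling by a
non-negative rational, $\Feas$, and $\Opt$. All its members are temporal.
Throughout, we write
\[
\cC:=\langle\bA\rangle_0^\infty
\]
for the set of crisp members of $\langle\bA\rangle$. This set is closed under
\emph{primitive positive definitions}, that is, definitions built from atomic
formulas by conjunction and existential quantification.

\begin{lemma}[{\cite[Lemma 4.6]{BSL}}]\label{lem:reduce}
Let $\bA$ and $\bB$ be temporal valued structures with finitely many valued
relations. If all valued relations of $\bB$ lie in $\langle\bA\rangle$, then
$\VCSP(\bB)$ reduces to $\VCSP(\bA)$ in polynomial time.
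\end{lemma}

\subsection{Fractional polymorphisms}

An operation $g\colon\Q^\ell\to\Q$ \emph{improves} $R$ if
\[
R(g(t^1,\dots,t^\ell))\le\frac1\ell\sum_{j=1}^{\ell}R(t^j)
\quad\text{for all }t^1,\dots,t^\ell .
\]
For crisp $R$ this says that $g$ \emph{preserves} $R$. We write
$g\in\fPol(\bA)$ if $g$ improves all valued relations of $\bA$. (In general,
fractional polymorphisms are probability distributions on operations, but the
classification mentions only those concentrated on one operation.) Let $\const$
be the unary operation with constant value $0$, and let $\pi^2_1(x,y):=x$.

\section{General facts}
\label{sect:facts}

The following observations relate improving $\bA$ to preserving $\cC$. The
first is a special case of~\cite[Lemma~6.8]{BSL}; for the others,
compare~\cite[Section~3]{BBS}.

\begin{lemma}\label{lem:facts}
Let $\bA$ be a temporal valued structure and $g$ an operation on~$\Q$.
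\begin{enumerate}
\item[(a)] If $g\in\fPol(\bA)$, then $g$ preserves $\cC$.
\item[(b)] If $\const$ preserves $\cC$, then $\const\in\fPol(\bA)$.
\item[(c)] If $g$ preserves $\cC$ and $\bA$ is essentially crisp, then
$g\in\fPol(\bA)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Being improved by $g$ is inherited by expressions, shifts, and scalings.
For projections, apply the inequality to minimising extensions of
$t^1,\dots,t^\ell$. For $\Feas$ and $\Opt$, note that an average of finite
values is finite and an average of minimal values is minimal.

(b) For every $R$ of $\bA$ that is not identically $\infty$, the relation
$\Opt(R)\in\cC$ is non-empty and hence contains $(0,\dots,0)$.

(c) Every $R$ of $\bA$ is constant on $\Feas(R)$, which $g$ preserves.\qed
\end{proof}

\section{Temporal VCSPs}

\subsection{Preliminaries on temporal CSPs}
\label{sect:tcsp}

We call the following six relations \emph{hard}:
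\begin{align*}
\Betw&:=\{(x,y,z)\mid x<y<z\ \vee\ z<y<x\},\\
\Cyc&:=\{(x,y,z)\mid x<y<z\ \vee\ y<z<x\ \vee\ z<x<y\},\\
T_3&:=\{(x,y,z)\mid x=y<z\ \vee\ x=z<y\},\\
-T_3&:=\{(x,y,z)\mid x=y>z\ \vee\ x=z>y\},\\
\Dis&:=\{(x,y,z)\mid x=y\ne z\ \vee\ x\ne y=z\},
\end{align*}
and the relation $\Sep$ of all injective tuples $(x_1,y_1,x_2,y_2)$ in which
exactly one of $x_2,y_2$ lies between $x_1$ and $y_1$.

Besides the binary minimum, we need four binary operations on $\Q$. Only the
relative order of their values matters.
\begin{itemize}
\item $\lex$ is injective and orders the pairs $(x,y)$ lexicographically. Thus
$\lex(s,t)$ refines $s$ and is ordered like $t$ on each level of $s$.
\item $\lele$ is injective and puts the pairs with $x\le0$ below those with
$x>0$. It orders the former like $\lex(x,y)$ and the latter like $\lex(y,x)$.
\item $\mi$ and $\mx$ order the pairs first by $\min(x,y)$. On the pairs with a
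given minimum, $\mi$ takes three values, for $x=y$, $x>y$, and $x<y$ in
increasing order, and $\mx$ takes two values, for $x\neq y$ and $x=y$ in
increasing order.
\end{itemize}
All these operations preserve $<$. The \emph{dual} of $f$ is
$f^*(x,y):=-f(-x,-y)$.

The crisp classification is~\cite[Theorem~50, Corollaries~51 and~52]{BK}; see
also~\cite[Theorem~12.10.1]{Book}. We state it in the form used
in~\cite[Section~5.1]{BBS}.

\begin{theorem}[Bodirsky and K\'ara]\label{thm:BK}
Every crisp temporal structure $\bB$ satisfies exactly one of the following.
\begin{enumerate}
\item A hard relation $H$ has a primitive positive definition in $\bB$. For
each hard relation $H$, the problem $\CSP(\Q;H)$ is NP-hard.
\item $\bB$ is preserved by $\const$, or by one of $\min$, $\mi$, $\mx$,
$\lele$ and their duals. Then the CSP of every finite reduct of $\bB$ is in P.
\end{enumerate}
\end{theorem}

We handle $\min$, $\mi$, $\mx$, and $\lele$ together, through a closure
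property that they share.

\begin{definition}
A set $I\subseteq[k]$ is \emph{initial} for $s\in\Q^k$ if $s_i<s_j$ for all
$i\in I$ and $j\notin I$. In this case, a \emph{splice of $s$ and $t$ at $I$}
is a tuple for which $I$ is initial, and which is ordered like $s$ on $I$ and
like $t$ on $[k]\setminus I$.
\end{definition}

\begin{lemma}\label{lem:splice}
Let $S$ be a temporal relation preserved by $f\in\{\min,\mi,\mx,\lele\}$, and
let $u$ be a splice of $s,t\in S$ at $I$. If $f\ne\lele$ or $u$ is injective,
then $u\in S$.
\end{lemma}

\begin{proof}
Without changing order types, we may assume that $s_i<0$ for $i\in I$, that
$s_j>1$ for $j\notin I$, and that all entries of $t$ lie between $0$ and $1$.
Then $\min(s,t)$, $\mi(s,t)$, and $\mx(s,t)$ have the order type of $u$. The
tuple $\lele(s,t)$ refines $u$, so it has the order type of $u$ if $u$ is
injective.\qed
\end{proof}

\subsection{Optimal refinements}
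\label{sect:refine}

The substantial case of the classification is that of a temporal valued
structure $\bA$ such that
\begin{equation}\tag{$*$}\label{eq:standing}
\cC\text{ is preserved by some }f\in\{\min,\mi,\mx,\lele\},
\text{ but not by }\const.
\end{equation}
We first find a crisp relation that can keep two variables apart.

\begin{lemma}\label{lem:prec}
Assume \eqref{eq:standing}. If $\cC$ does not contain $<$, then it contains
$\ne$ and is preserved by all permutations of $\Q$.
\end{lemma}

\begin{proof}
Take a non-empty relation in $\cC$ without constant tuples, of least possible
arity. Its arity is at least $2$. All its tuples are injective, since otherwise
we could identify two variables. Its projection to two coordinates is therefore
$<$, $>$, or $\ne$, and the first two are excluded by assumption.

We show by induction on $k$ that a $k$-ary $S\in\cC$ which contains an
injective tuple contains all injective $k$-tuples. This is clear for $k=1$. Let
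$k\ge2$. By adding disequalities we may assume that all tuples of $S$ are
injective. Let $M\neq\emptyset$ be the set of positions at which some tuple of
$S$ has its least entry. Consider an injective $u$ with its least entry at
$i\in M$. There is $s\in S$ with its least entry at $i$. By induction, applied
to a projection of $S$, there is also $t\in S$ that agrees with $u$ outside
$i$. Since $u$ is a splice of $s$ and $t$ at $\{i\}$, Lemma~\ref{lem:splice}
gives $u\in S$.

So $S$ consists of the injective tuples whose least entry has its position in
$M$. Suppose that $M\ne[k]$. Then for each $j\ne1$ we can permute the
coordinates of $S$ so that $1\in M$ and $j\notin M$. The intersection of these
copies of $S$ consists of the injective tuples whose first entry is least. It
projects to $<$, a contradiction. Hence $M=[k]$, which completes the induction.

Finally, let $s\in S\in\cC$ be arbitrary. Identifying the variables within each
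level of $s$ and applying the above shows that $S$ contains every $t$ with
$E_t=E_s$.\qed
\end{proof}

Under assumption \eqref{eq:standing}, let $\prec$ denote the relation $<$ if it
lies in $\cC$, and the relation $\ne$ otherwise. In both cases $\prec$ lies in
$\cC$, and $x<y$ implies $x\prec y$. Moreover, for $S\in\cC$, $t\in S$, and any
tuple $s$ of the same length,
\begin{equation}\label{eq:reorder}
\text{if }t_p\prec t_q\text{ for all }(p,q)\in O_s,
\text{ then }\lex(s,t)\in S.
\end{equation}
Indeed, if $\prec$ is $<$, then $\lex(s,t)$ has the order type of $t$. If
$\prec$ is $\ne$, then $\lex(s,t)$ has the same levels as $t$, and
Lemma~\ref{lem:prec} applies.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:refine}
Assume \eqref{eq:standing} and let $R\in\langle\bA\rangle$. Then every tuple in
$\Feas(R)$ is refined by a tuple in $\Opt(R)$.
\end{lemma}

\begin{proof}
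We claim that adding a term $\crisp{\prec}(x_p,x_q)$ with $p\neq q$ to a member
of $\langle\bA\rangle$ does not change its minimum, provided that the minimum
stays finite. By projecting to $x_p,x_q$, it suffices to prove this for binary
$\phi\in\langle\bA\rangle$. So suppose for contradiction that
\[
m:=\min\phi\ <\ \beta:=\min\bigl(\phi+\crisp{\prec}\bigr)\ <\ \infty .
\]
By the choice of $\prec$, no non-empty proper subset of $\prec$ lies in $\cC$.
Hence $\Opt(\phi+\crisp{\prec})$ is all of $\prec$; that is, $\phi(x,y)=\beta$
whenever $x\prec y$. Choose $a,b$ with $\phi(a,b)=m$. Then $a\ge b$. Consider
\[
\Phi(x,y,z):=\phi(x,y)+\phi(y,z)+\crisp{\prec}(x,z).
\]
Since $x\prec z$ implies $x\prec y$ or $y\prec z$, we have $\Phi\ge\beta+m$.
This bound is attained at $(b-1,a,b)$ and at $(a,b,a+1)$. The injective tuple
$(0,1,2)$ is a splice of these two tuples at $\{1\}$, so it lies in
$\Opt(\Phi)\in\cC$ by Lemma~\ref{lem:splice}. But
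$\Phi(0,1,2)=2\beta>\beta+m$. This proves the claim.

Now let $s\in\Feas(R)$. Add to $R$ the terms $\crisp{\prec}(x_p,x_q)$ for
$(p,q)\in O_s$, one at a time. As $s$ stays feasible, the minimum never
changes. So some $t\in\Opt(R)$ satisfies $t_p\prec t_q$ for all $(p,q)\in O_s$.
By \eqref{eq:reorder}, the refinement $\lex(s,t)$ of $s$ lies in $\Opt(R)$.\qed
\end{proof}

\subsection{A polynomial-time algorithm}
\label{sect:algo}

By Lemma~\ref{lem:refine}, a feasible assignment in which no further tie can be
broken is optimal. Such an assignment can be found greedily.

\begin{lemma}\label{lem:algo}
Assume \eqref{eq:standing}. Then $\VCSP(\bA')$ is in P for every finite reduct
$\bA'$ of~$\bA$.
\end{lemma}

\begin{proof}
Let $\phi(x_1,\dots,x_n)$ be an expression over $\bA'$. The operation $f$
preserves $<$ and the relation $\Feas(R)$ for each $R$ of $\bA'$. By
Theorem~\ref{thm:BK} we can therefore decide in polynomial time, for
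$O\subseteq[n]^2$, whether some $s\in\Feas(\phi)$ satisfies $O\subseteq O_s$.
Call $O$ \emph{consistent} in this case. If $\emptyset$ is not consistent,
reject. Otherwise start with $O=\emptyset$, go through the pairs in $[n]^2$,
and add each pair to $O$ if this keeps $O$ consistent.

The final set $O$ is a maximal consistent set. Hence $O=O_s$ for some
$s\in\Feas(\phi)$, and every feasible refinement of $s$ has order type $O$ as
well. By Lemma~\ref{lem:refine}, one of these refinements is optimal. So
$\min\phi$ is the value of $\phi$ on the order type $O$. We compute this value
term by term and compare it with the threshold.\qed
\end{proof}

The complexity dichotomy follows.

\begin{theorem}\label{thm:dichotomy}
Every temporal valued structure $\bA$ satisfies exactly one of the following.
\begin{enumerate}
\item $\langle\bA\rangle$ contains a hard relation. Then some finite reduct of
$\bA$ has an NP-complete VCSP.
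\item $\cC$ is preserved by $\const$, or by one of $\min$, $\mi$, $\mx$,
$\lele$ and their duals. Then the VCSP of every finite reduct of $\bA$ is in P.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\cC$ is closed under primitive positive definitions,
Theorem~\ref{thm:BK} for $(\Q;\cC)$ shows that exactly one of the two
conditions holds. A hard relation in $\langle\bA\rangle$ already lies in
$\langle\bA'\rangle$ for some finite reduct $\bA'$. Then $\VCSP(\bA')$ is
NP-complete by Lemma~\ref{lem:reduce} and Theorem~\ref{thm:BK}.

Suppose that the second condition holds. If $\const$ preserves $\cC$, then the
all-zero assignment minimises every expression by Lemma~\ref{lem:facts}(b).
Otherwise, note that \emph{reversing} $\bA$, that is, replacing each $R$ by
$t\mapsto R(-t)$, does not change the VCSPs, and replaces the operations that
preserve $\cC$ by their duals. So we may assume \eqref{eq:standing} and apply
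Lemma~\ref{lem:algo}.\qed
\end{proof}

\subsection{Improvement by the operation ll}
\label{sect:ll}

It remains to identify the fractional polymorphisms. A first consequence of
Lemma~\ref{lem:refine} is that among feasible tuples, having more equalities
never lowers the cost.

\begin{corollary}\label{cor:monotone}
Assume \eqref{eq:standing}. If $R\in\langle\bA\rangle$, $s\in\Feas(R)$, and
$E_s\subseteq E_t$, then $R(s)\le R(t)$. Consequently, if $\lele$ preserves
$\cC$, then $\lele\in\fPol(\bA)$.
\end{corollary}

\begin{proof}
Let $R':=R+\sum_{(p,q)\in E_s}\crisp{=}(x_p,x_q)$. Every refinement of $s$ in
$\Feas(R')$ has the order type of $s$. So $s\in\Opt(R')$ by
Lemma~\ref{lem:refine}, and $R(s)=R'(s)\le R'(t)=R(t)$.

If $\lele$ preserves $\cC$ and $s,t\in\Feas(R)$ are arbitrary, then
$u:=\lele(s,t)$ is feasible and $E_u=E_s\cap E_t$. By the first statement,
$R(u)\le\min(R(s),R(t))$.\qed
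\end{proof}

If $\bA$ is not essentially crisp, then some tie has a positive price. We use
this price to break ties inside crisp relations.

\begin{lemma}\label{lem:ll}
Assume \eqref{eq:standing}. If $\bA$ is not essentially crisp, then $\lele$
preserves $\cC$.
\end{lemma}

\begin{proof}
We may assume that $f\ne\lele$, so the relations in $\cC$ are closed under all
splices by Lemma~\ref{lem:splice}. The tuple $\lele(s,t)$ is a splice of
$\lex(s,t)$ and $\lex(t,s)$ at $\{i\mid s_i\le0\}$. It therefore suffices to
show that $\lex$ preserves $\cC$.

\smallskip\noindent
\emph{Step 1: there is a binary $N\in\langle\bA\rangle$ with
$\min N=N(0,1)<N(0,0)<\infty$.}
Choose a valued relation $R$ of $\bA$ and a tuple $r$ with
$\min R<R(r)<\infty$. Add to $R$ the terms $\crisp{=}(x_p,x_q)$ for
$(p,q)\in E_r$, one at a time. By Corollary~\ref{cor:monotone} the final
minimum is $R(r)$, so some term $\crisp{=}(x_p,x_q)$ raises the minimum by a
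positive finite amount. Let $N$ be the projection to $x_p,x_q$ of the sum just
before this term is added. Then $\min N<N(0,0)<\infty$, and after exchanging
the arguments if necessary, $\min N=N(0,1)$.

\smallskip
Now let $S\in\cC$ and $s,t\in S$; we show that $\lex(s,t)\in S$. By identifying
$x_p$ and $x_q$ for all $(p,q)\in E_s\cap E_t$, we may assume that $t$ is
injective on each level of $s$.

\smallskip\noindent
\emph{Step 2: for each level $B$ of $s$, some tuple of $S$ refines $s$ and is
ordered like $t$ on $B$.}
Among the relations $T\subseteq\Q^B$ in $\cC$ that contain both a constant
tuple and an injective tuple, choose an inclusion-minimal one. This is possible
because $\Q^B$ is such a relation and there are only finitely many. Permuting
the coordinates of $T$ preserves these properties, so we may assume that
$t|_B\in T$. Consider
\[
S_0^\infty(x)+T_0^\infty(x|_B)+\sum_{p,q\in B,\ t_p<t_q}N(x_p,x_q).
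\]
The tuple $s$ is feasible for this sum, so it has an optimal refinement $u$ by
Lemma~\ref{lem:refine}. Since $t$ minimises every summand, so does $u$. Hence
$u\in S$, and $u|_B$ is an injective tuple of $T$. The relation
\[
T':=\{v|_B \mid v\in S,\ v|_B\in T,\
v_p\prec v_q\text{ for all }(p,q)\in O_s\}
\]
lies in $\cC$, is a subset of $T$, and contains the constant tuple $s|_B$ and
the injective tuple $u|_B$. By minimality $T'=T$, so $t|_B\in T'$. Let $v$ be a
witness for this. By \eqref{eq:reorder}, the tuple $\lex(s,v)$ lies in $S$, and
it is as required.

\smallskip\noindent
\emph{Step 3: combining the levels.}
Let $B_1,\dots,B_h$ be the levels of $s$ from lowest to highest, and let
$w^1,\dots,w^h\in S$ be the corresponding tuples from Step~2. Put $z^1:=w^1$,
and for $j\ge2$ let $z^j$ be a splice of $z^{j-1}$ and $w^j$ at
$B_1\cup\dots\cup B_{j-1}$. By induction, $z^j$ lies in $S$, refines $s$, and
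is ordered like $t$ on each of $B_1,\dots,B_j$. So $z^h$ has the order type of
$\lex(s,t)$.\qed
\end{proof}

\subsection{Classification}
\label{sect:class}

We obtain the main theorem of~\cite[Section~5.4]{BBS} in full.

\begin{theorem}[Bodirsky, Bonnet, and Semani\v{s}inov\'a]\label{thm:main}
Every temporal valued structure $\bA$ satisfies at least one of the following.
\begin{enumerate}
\item $\langle\bA\rangle$ contains $\Betw$, $\Cyc$, $\Sep$, $T_3$, $-T_3$, or
$\Dis$.
\item $\const\in\fPol(\bA)$.
\item $\lele\in\fPol(\bA)$ or $\lele^*\in\fPol(\bA)$.
\item $\fPol(\bA)$ contains $\pi^2_1$ and one of $\min$, $\mi$, $\mx$ and their
duals.
\end{enumerate}
Item~1 excludes each of the other items. If item~1 holds, then some finite
reduct of $\bA$ has an NP-complete VCSP. If one of the items 2--4 holds, then
the VCSP of every finite reduct of $\bA$ is in P.
\end{theorem}

\begin{proof}
Item~1 is the first case of Theorem~\ref{thm:dichotomy}. Each of the items 2--4
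implies the second case, by Lemma~\ref{lem:facts}(a). This proves the exclusion
and both complexity statements.

Suppose that items 1 and 2 fail. Then the second case of
Theorem~\ref{thm:dichotomy} holds, and $\const$ does not preserve $\cC$ by
Lemma~\ref{lem:facts}(b). Items 3 and 4 are invariant under reversing $\bA$, so
we may assume \eqref{eq:standing}. If $\lele$ preserves $\cC$, then item~3
holds by Corollary~\ref{cor:monotone}. Otherwise $f\in\{\min,\mi,\mx\}$, and
$\bA$ is essentially crisp by Lemma~\ref{lem:ll}. Since $f$ and $\pi^2_1$
preserve $\cC$, item~4 holds by Lemma~\ref{lem:facts}(c).\qed
\end{proof}

\section{Future work}

The algorithm of Lemma~\ref{lem:algo} finds an optimal assignment without
reading any finite cost. The reason is Corollary~\ref{cor:monotone}, whose
conclusion does not mention the order of $\Q$ and so makes sense for other
domains.

\begin{question}
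Assume that $\mathrm{P}\ne\mathrm{NP}$. Which permutation groups have the
property that every invariant valued structure with a polynomial-time VCSP
either is improved by a constant operation or satisfies the inequality of
Corollary~\ref{cor:monotone}?
\end{question}

\end{document}
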